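\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gw}{\mathcal{G}_\omega}
\newcommand{\Dw}{\mathcal{D}_\omega}
\newcommand{\Lw}{\mathcal{L}_\omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gameq}{\gamma_{\mathrm{eq}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Weighted and unweighted nonlocal Laplacians]
{A short proof of the equivalence of weighted and unweighted nonlocal Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nonlocal vector calculus has two Laplacians. The weighted one is the
composition of a one-point divergence and gradient; the unweighted one
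integrates differences against a two-point kernel. D'Elia, Gulian, Olson and
Karniadakis identified the two through an explicit equivalence kernel. Their
derivation rearranges several double integrals, and singular kernels required
further arguments in later work. We simplify this theory by (1) proving the
equivalence, for arbitrary kernels, weights and horizons, from the single fact
that the two integrands differ by an antisymmetric function, (2) treating
fractional, truncated and tempered weights together, with one estimate that
need only be checked for the indicator of a ball, and (3) deducing the formula
for the fractional Laplacian and the equality of the two energies.

\medskip
\noindent{\it MSC 2010\/}: Primary 26B12; Secondary 35R11, 47G20

\smallskip
\noindent{\it Key Words and Phrases\/}: nonlocal vector calculus; equivalence
kernel; fractional Laplacian; principal value
\end{abstract}

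\maketitle

\section{Introduction}\label{sec:intro}

In a nonlocal model, points interact across a positive distance and integrals
take the place of derivatives. Such models describe anomalous diffusion
\cite{DGLZ12} and the mechanics of solids \cite{MD14,Silling10}. The vector
calculus of Ref.~\cite{DGLZ13} supplies two families of operators for them.
The \emph{unweighted} family has a well-developed variational theory
\cite{DGLZ12}, while the \emph{weighted} family contains the fractional
gradient and divergence of Refs.~\cite{SS15,Silhavy20}.

The central result of D'Elia, Gulian, Olson and Karniadakis
\cite[Theorem 4.1]{DGOK} connects the families: every weighted Laplacian is an
unweighted Laplacian with an explicit \emph{equivalence kernel}. Kernels of
this kind had appeared in peridynamics \cite{MD14,Silling10} and for
one-dimensional Dirichlet integrals \cite{DT18,LD20}. The proof in
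Ref.~\cite{DGOK} breaks the composition into three double integrals, and then
relabels, reorders and recombines them. Its authors describe the derivation as
formal. Ref.~\cite{DG21} extends the same computation to nonsymmetric weights.
For radial kernels, Ref.~\cite{DGMS} gives a rigorous treatment under
conditions that are verified for particular families, and Ref.~\cite{BGR26}
uses the Fourier transform.

Our purpose is to show that the integrals need not be rearranged at all. The
two Laplacians are double integrals whose integrands have the same symmetric
part. This takes one display to check, and it proves the theorem without
assumptions of translation invariance, regularity or sign.

The paper is organized as follows. Section~\ref{sec:prelim} recalls the
operators and fixes the meaning of the integrals. Section~\ref{sec:main}
contains the theorem and its whole proof, which uses only the definitions. In
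Section~\ref{sec:singular} we show that, for nonincreasing radial weights, the
principal values may also be taken one at a time, and we recover the fractional
Laplacian. Section~\ref{sec:variational} derives the variational identities.
Finally, Section~\ref{sec:other} compares the argument with earlier proofs.

\section{Preliminaries}\label{sec:prelim}

In this section we collect the definitions of Refs.~\cite{DGOK,DGLZ13} and one
estimate for later use. All functions are measurable, integrals without a
domain are over $\R^n$, and $a\wedge b=\min\{a,b\}$.

\subsection{Weighted operators}

Let $\delta\in(0,\infty]$ be the horizon. Let
$\alpha:\R^n\times\R^n\to\R^n$ be antisymmetric and zero for $|x-y|>\delta$,
and let the weight $\omega:\R^n\times\R^n\to\R$ be symmetric. Only the product
$\eta=\omega\alpha$ matters, and it satisfies $\eta(y,x)=-\eta(x,y)$. The
weighted gradient of a function $u$ and the weighted divergence of a vector
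field $f$ are
\begin{equation}\label{eq:GD}
\Gw u(x)=\int (u(y)-u(x))\,\eta(x,y)\,dy,\qquad
\Dw f(x)=\int (f(x)+f(y))\cdot\eta(x,y)\,dy.
\end{equation}
The weighted Laplacian is $\Lw=\Dw\Gw$. Written out at a fixed point $x$, it is
$\Lw u(x)=\iint F\,dz\,dy$, where
\begin{equation}\label{eq:F}
F(y,z)=\big[(u(z)-u(x))\,\eta(x,z)+(u(z)-u(y))\,\eta(y,z)\big]\cdot\eta(x,y).
\end{equation}

\subsection{Unweighted operators}

The unweighted Laplacian with kernel $\gamma$ is
\begin{equation}\label{eq:L}
\cL u(x)=2\int (u(y)-u(x))\,\gamma(x,y)\,dy.
\end{equation}
We take for $\gamma$ the equivalence kernel of Ref.~\cite{DGOK}, which may
change sign:
\begin{equation}\label{eq:kernel}
2\gameq(x,y)=\int\big[\eta(x,y)\cdot\eta(x,z)+\eta(z,y)\cdot\eta(x,y)
+\eta(z,y)\cdot\eta(x,z)\big]\,dz.
\end{equation}
Thus $\cL u(x)=\iint H\,dz\,dy$, where
\begin{equation}\label{eq:H}
H(y,z)=(u(y)-u(x))\big[\eta(x,y)\cdot\eta(x,z)+\eta(z,y)\cdot\eta(x,y)
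+\eta(z,y)\cdot\eta(x,z)\big].
\end{equation}
Both $F$ and $H$ involve only values of $u$ within distance $2\delta$ of $x$.
For $x$ in a domain $\Omega$, it is therefore enough to know $u$ on
$\Omega\cup\Omega_I^\omega$, where the interaction domain $\Omega_I^\omega$ is
the collar of width $2\delta$ around $\Omega$. We extend $u$ by zero.

\subsection{Principal values}\label{sec:pv}

Ref.~\cite{DGOK} allows its integrals to be principal values, and we make this
precise. Call $E\subset\R^n\times\R^n$ \emph{symmetric} if it is invariant
under $(y,z)\mapsto(z,y)$. A \emph{cutoff} is a family of symmetric sets
$E_\eps$, on each of which $F$ and $H$ are integrable, that increases to
$\R^n\times\R^n$ up to a null set as $\eps\downarrow0$. The \emph{joint
principal values} along it are
\[
\Lw u(x)=\lim_{\eps\to0}\iint_{E_\eps}F\,dz\,dy,\qquad
\cL u(x)=\lim_{\eps\to0}\iint_{E_\eps}H\,dz\,dy.
\]
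If $u$ is locally integrable and $\eta$ is locally bounded off the diagonal,
the natural cutoff requires $|x-y|$, $|x-z|$ and $|y-z|$ to lie in
$(\eps,1/\eps)$. Some cutoff always exists: require $|y|+|z|+|F|+|H|\le1/\eps$
at both $(y,z)$ and $(z,y)$. An absolutely convergent double integral equals
its joint principal value along every cutoff.

One may instead take \emph{separate principal values}. These remove a shrinking
ball about $y=x$ in \eqref{eq:GD} and \eqref{eq:L}, and shrinking balls about
$z=x$ and $z=y$ in \eqref{eq:kernel}, with the inner limits taken first.

\subsection{Radial weights}\label{sec:radial}

The operators of fractional calculus correspond to $\eta(x,y)=k(y-x)$, where
$k(h)=\omega(|h|)\,h/|h|$ and the horizon is absorbed into $\omega$. For such
kernels we assume that
\begin{equation}\label{eq:K}
\omega:(0,\infty)\to[0,\infty)\ \text{is nonincreasing},\qquad
N:=\int(1\wedge|h|)\,\omega(|h|)\,dh<\infty.
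\end{equation}
This is the standing assumption (K) of Ref.~\cite{DGMS}. For $s\in(0,1)$ and
$\lambda>0$ it holds for the fractional, truncated and tempered weights
\begin{equation}\label{eq:examples}
r^{-n-s},\qquad r^{-n-s}\,\one(r\le\delta),\qquad r^{-n-s}e^{-\lambda r}.
\end{equation}
The next lemma is a weighted analogue of H\"ormander's condition for singular
integrals \cite[Chapter II]{Stein}. It is not needed in
Section~\ref{sec:main}, and it is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:R}
Assume \eqref{eq:K} and let
\[
R(h,z)=k(h-z)\,\one(|z|<|h-z|)-k(h)\,\one(2|z|<|h|).
\]
Then, with $C$ depending only on $n$, for every $z\ne0$,
\begin{equation}\label{eq:R}
\int(1\wedge|h|^2)\,|R(h,z)|\,dh\le CN\,(1\wedge|z|).
\end{equation}
\end{lemma}

\section{Equivalence of the two Laplacians}\label{sec:main}

In this section we prove Theorem 4.1 of Ref.~\cite{DGOK}.

\begin{theorem}\label{thm:main}
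Let $\omega$ be symmetric, $\alpha$ antisymmetric, $\delta\in(0,\infty]$,
$u:\Omega\cup\Omega_I^\omega\to\R$ and $x\in\Omega$. Let $\cL$ have the kernel
\eqref{eq:kernel}. Then
\[
\Lw u(x)=\cL u(x).
\]
This holds for the Lebesgue integrals whenever $F$ and $H$ are integrable. More
generally, if either side exists as a joint principal value along a cutoff,
then so does the other, and they are equal.
\end{theorem}

\begin{proof}
Put $w=u-u(x)$ and $A(y,z)=w(z)\,[\eta(x,z)+\eta(y,z)]\cdot\eta(x,y)$. Since
$\eta(y,z)=-\eta(z,y)$, the definitions \eqref{eq:F} and \eqref{eq:H} read
\begin{equation}\label{eq:key}
\begin{aligned}
F(y,z)&=A(y,z)+w(y)\,\eta(z,y)\cdot\eta(x,y),\\
H(y,z)&=A(z,y)+w(y)\,\eta(z,y)\cdot\eta(x,y).
\end{aligned}
\end{equation}
So $F-H$ is antisymmetric, and its integral vanishes over every symmetric set
on which it is integrable. Take this set to be $\R^n\times\R^n$ for the first
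assertion and $E_\eps$ for the second.
\end{proof}

\begin{remark}
Remark 4.1 of Ref.~\cite{DGOK} appeals to the Fubini--Tonelli theorem when one
side or the other converges. Theorem~\ref{thm:main} covers both alternatives:
if just one of $F$ and $H$ is integrable, the integral of the other converges
to the same number along every cutoff.
\end{remark}

\begin{remark}\label{rem:integrable}
Call $\eta$ \emph{integrable} if $K=\sup_x\int|\eta(x,y)|\,dy<\infty$, and let
$Tg(x)=\int|\eta(x,y)|\,g(y)\,dy$. Then $\iint|F|$ and $\iint|H|$ are at most
$(3K^2|u|+2K\,T|u|+T^2|u|)(x)$. Hence no principal value is needed at any $x$
if $u$ is bounded. The same is true at almost every $x$ if $u\in L^p$,
$1\le p\le\infty$, because $T$ is bounded on $L^p$ by Schur's test.
\end{remark}

\begin{remark}\label{rem:hilbert}
With separate principal values the theorem cannot hold for all kernels. Take
$n=1$ and $\eta(x,y)=1/(y-x)$, with principal values also at infinity. Then
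$\Gw=\Dw=-\pi\mathcal H$, where $\mathcal H$ is the Hilbert transform, so
$\Lw u=-\pi^2u$ for $u\in C_c^\infty(\R)$. But the integrand of
\eqref{eq:kernel} is
\[
\frac{2}{y-x}\Big(\frac1{z-x}+\frac1{y-z}\Big),
\]
so $\gameq=0$ off the diagonal and $\cL u=0$. This is the classical
Poincar\'e--Bertrand phenomenon. The weight $1/r$ fails \eqref{eq:K} only by a
logarithmic divergence.
\end{remark}

\section{Singular weights and fractional-type operators}\label{sec:singular}

In this section $\eta$ is as in Section~\ref{sec:radial}, and all principal
values are separate. We show that \eqref{eq:K} alone rules out the behavior in
Remark~\ref{rem:hilbert}, and then specialize to the weights
\eqref{eq:examples}.

\subsection{The equivalence for nonincreasing weights}

Let $C_b^2$ denote the functions on $\R^n$ whose derivatives of order at most
two are continuous and bounded.

\begin{theorem}\label{thm:singular}
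Assume \eqref{eq:K}. Then $\gamma(h)=\gameq(x,x+h)$ exists for almost every
$h$, is even and independent of $x$, and
\begin{equation}\label{eq:levy}
\int(1\wedge|h|^2)\,|\gamma(h)|\,dh\le CN^2,
\end{equation}
with $C$ depending only on $n$. For every $u\in C_b^2$ and $x\in\R^n$, both
$\Lw u(x)$ and $\cL u(x)$ exist, and they are equal.
\end{theorem}

\begin{proof}
The kernel $k_\eps(h)=k(h)\one(|h|>\eps)$ is bounded, integrable and odd. Its
mean is zero, so the first two terms of \eqref{eq:kernel} drop out, and its
equivalence kernel is the even function
$\gamma_\eps(h)=\frac12\int k_\eps(z)\cdot k_\eps(h-z)\,dz$. For the same reason
we may replace $f(x)+f(y)$ by $f(y)-f(x)$ in its divergence. Thus
Theorem~\ref{thm:main} and Remark~\ref{rem:integrable} give
\begin{multline}\label{eq:eps}
\iint\big[u(x+y+z)-u(x+y)-u(x+z)+u(x)\big]\,k_\eps(z)\cdot k_\eps(y)\,dz\,dy\\
=\int\big[u(x+h)+u(x-h)-2u(x)\big]\,\gamma_\eps(h)\,dh.
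\end{multline}
The bracket on the left is $O\big((1\wedge|y|)(1\wedge|z|)\big)$. By dominated
convergence the left side tends to $\int(\Gw u(x+y)-\Gw u(x))\cdot k(y)\,dy$,
which is $\Lw u(x)$ because $k$ is odd.

The integrand of $\gamma_\eps(h)$ is invariant under $z\mapsto h-z$. For
$h\ne0$ we may therefore integrate over the half-space $|z|<|h-z|$ and double.
There the condition $|h-z|>\eps$ follows from $|z|>\eps$. Since $k$ also has
mean zero on $\{\eps<|z|<|h|/2\}$,
\[
\gamma_\eps(h)=\int_{|z|>\eps}k(z)\cdot R(h,z)\,dz.
\]
By Lemma~\ref{lem:R} and Tonelli's theorem, $M(h)=\int|k(z)|\,|R(h,z)|\,dz$
satisfies $\int(1\wedge|h|^2)M\,dh\le CN^2$. Hence $\gamma_\eps$ converges
almost everywhere to an even function $\gamma$, and $|\gamma_\eps|\le M$. This
gives \eqref{eq:levy}. The bracket on the right of \eqref{eq:eps} is
$O(1\wedge|h|^2)$, so that side tends to
\[
\int\big[u(x+h)+u(x-h)-2u(x)\big]\gamma(h)\,dh
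=\lim_{\eps\to0}\,2\int_{|h|>\eps}(u(x+h)-u(x))\,\gamma(h)\,dh.
\]
Finally, $\gamma$ is the kernel \eqref{eq:kernel}. Indeed, with $y=x+h$ and the
balls of radius $\eps<|h|/2$ about $x$ and $y$ removed, the integral in
\eqref{eq:kernel} equals $2\gamma_\eps(h)-2k(h)\cdot\int_{|z-h|\le\eps}k(z)\,dz$,
and the last term is $O(\eps^n)$.
\end{proof}

\subsection{Sobolev spaces and the fractional Laplacian}

The first corollary applies to all three weights \eqref{eq:examples}. The
choice $t=s$ covers the space $H^s$ used in Ref.~\cite{DGOK}, and $t=2s$ gives
an identity in $L^2$.

\begin{corollary}\label{cor:sobolev}
Assume \eqref{eq:K} and $\omega(r)\le c\,r^{-n-s}$ for some $s\in(0,1)$. Let
$t\in\R$. For arguments in $H^t(\R^n)$, the principal values \eqref{eq:GD}
converge in $H^{t-s}$, the principal value \eqref{eq:L} converges in
$H^{t-2s}$, and $\Lw=\cL$.
\end{corollary}

\begin{proof}
For $\tau>0$, the kernel $\tau^{-n}k(h/\tau)$ has equivalence kernel
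$\tau^{-n}\gamma(h/\tau)$. Applying \eqref{eq:levy} to it, we get
\begin{equation}\label{eq:scaled}
\int(1\wedge\tau^2|h|^2)\,|\gamma|\,dh
\le C\Big(\int(1\wedge\tau|h|)\,|k|\,dh\Big)^2\le C'\tau^{2s}.
\end{equation}
Restricted to $|y-x|>\eps$, the integrals \eqref{eq:GD} and \eqref{eq:L} are
Fourier multipliers. Their symbols converge pointwise to $iq(\xi)$ and
$-p(\xi)$, respectively, where
\[
q(\xi)=\int\sin(\xi\cdot h)\,k(h)\,dh,\qquad
p(\xi)=2\int(1-\cos(\xi\cdot h))\,\gamma(h)\,dh.
\]
By \eqref{eq:scaled} with $\tau=|\xi|$, these symbols are $O(|\xi|^s)$ and
$O(|\xi|^{2s})$ uniformly in $\eps$. Convergence in norm follows by dominated
convergence. Theorem~\ref{thm:singular}, applied to $u(x)=\cos(\xi\cdot x)$ at
$x=0$, says that $|q(\xi)|^2=p(\xi)$. So $\Lw$ and $\cL$ have the same symbol.
\end{proof}

Recall that $(-\Delta)^su(x)=C_{n,s}\int(u(x)-u(y))|x-y|^{-n-2s}\,dy$, as a
principal value, where $C_{n,s}^{-1}=\int(1-\cos h_1)|h|^{-n-2s}\,dh$. The
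following is Corollary 4.2 of Ref.~\cite{DGOK}, in whose notation
$\kappa^2=-D_{n,s}/G_s^2$. The scaling argument for the form of $\gamma$ is the
one used there.

\begin{corollary}[The fractional weight]\label{cor:fractional}
For $\omega(r)=r^{-n-s}$ with $s\in(0,1)$,
\[
2\gameq(x,y)=\frac{\kappa^2\,C_{n,s}}{|x-y|^{n+2s}},\qquad
\Lw=\cL=-\kappa^2(-\Delta)^s,
\]
where
$\kappa=s^{-1}\Gamma(1-s)\sin(\pi s/2)\int_{|\theta|=1}|\theta_1|^{1+s}\,d\theta>0$.
\end{corollary}

\begin{proof}
Each $\gamma_\eps$ is radial, and
$\gamma_{\tau\eps}(\tau h)=\tau^{-n-2s}\gamma_\eps(h)$. Hence the limit $\gamma$
exists for all $h\ne0$, and $2\gamma(h)=b\,C_{n,s}|h|^{-n-2s}$ for a constant
$b$. Then $b=p(e_1)=|q(e_1)|^2$. In polar coordinates,
\[
q(e_1)=\int_0^\infty\frac{\sin r}{r^{1+s}}\,dr
\int_{|\theta|=1}\operatorname{sgn}(\theta_1)\,|\theta_1|^s\,\theta\,d\theta
=\kappa\,e_1,
\]
since the radial integral has the classical value
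$s^{-1}\Gamma(1-s)\sin(\pi s/2)$.
\end{proof}

\section{Variational identities}\label{sec:variational}

In this section we record the weighted Green identity and the equality of
energies, Theorems 5.1 and 5.2 of Ref.~\cite{DGOK}. Besides the equivalence,
they need only nonlocal integration by parts \cite{DGLZ13}, which is again the
vanishing of an antisymmetric integral.

\begin{corollary}\label{cor:energy}
Suppose that $\eta$ is integrable and $u,v\in L^2(\R^n)$, or that $\omega$ is as
in Corollary~\ref{cor:sobolev} and $u,v\in H^s(\R^n)$. Then
\begin{equation}\label{eq:energy}
-\langle\Lw u,v\rangle=\int\Gw u\cdot\Gw v\,dx
=\iint(u(y)-u(x))(v(y)-v(x))\,\gameq(x,y)\,dy\,dx.
\end{equation}
\end{corollary}

\begin{proof}
Let $\mathcal A_\gamma(u,v)$ denote the last integral with a kernel $\gamma$ in
place of $\gameq$. Let $\eta$ be antisymmetric and $\gamma$ symmetric, both
integrable in the sense of Remark~\ref{rem:integrable}. For $u,v,f\in L^2$,
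\begin{align*}
\int(v\,\Dw f+f\cdot\Gw v)\,dx
&=\iint\big[v(x)f(y)+v(y)f(x)\big]\cdot\eta(x,y)\,dy\,dx=0,\\
\int v\,\cL u\,dx+\mathcal A_\gamma(u,v)
&=\iint(u(y)-u(x))(v(x)+v(y))\,\gamma(x,y)\,dy\,dx=0,
\end{align*}
because the integrands are integrable and antisymmetric. Take $f=\Gw u$.

In the first case $\int|\gameq(x,y)|\,dy\le\frac32K^2$. Also $\gameq$ is
symmetric, since exchanging $x$ and $y$ in \eqref{eq:kernel} swaps the first two
terms and fixes the third. Now \eqref{eq:energy} follows from
Theorem~\ref{thm:main}.

In the second case, apply the two identities to $k_\eps$ and to
$\gamma(h)\one(|h|>\eps)$, and let $\eps\to0$ using
Corollary~\ref{cor:sobolev}. The double integral converges absolutely, because
Plancherel's theorem and \eqref{eq:scaled} give
$\mathcal A_{|\gamma|}(u,u)\le C\|u\|_{H^s}^2$, and likewise for $v$.
\end{proof}

When $\Lw u\in L^2$, splitting the left side of \eqref{eq:energy} over $\Omega$
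and $\R^n\setminus\Omega$ gives Green's identity. When $v$ vanishes outside
$\Omega$, the other two integrals may be restricted to
$\Omega\cup\Omega_I^\omega$.

\section{Other proofs of the equivalence}\label{sec:other}

\subsection{General kernels}

The only earlier proofs known to us in the generality of
Theorem~\ref{thm:main} are the rearrangement arguments of
Refs.~\cite{DG21,DGOK}. The formula \eqref{eq:kernel}, the use of the
antisymmetry of $\eta$ and the exchange of $y$ with $z$ all come from
Ref.~\cite{DGOK}. There they are applied to three separate integrals, and the
result is assembled from two auxiliary kernels. Each of the three integrals must
converge, and each change in the order of integration must be justified. In
\eqref{eq:key} the exchange is made once, before integrating. No intermediate
integral is formed, so the only convergence at issue is that of the two sides,
and the same proof serves for principal values.

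\subsection{Radial kernels}

The closest predecessor of Theorem~\ref{thm:singular} is Ref.~\cite{DGMS}. Its
Theorem 5.1 treats integrable radial kernels and $u\in C_b^2$. For singular
kernels, that article represents compositions as double principal value
integrals, gives sufficient conditions for the equivalence, and verifies them
for several families. We borrow its class of kernels, its function space and the
idea of passing to the limit from cut-off kernels. The simplification is that,
after folding onto a half-space, the cutoff acts on one factor only. The
required majorant then comes from \eqref{eq:R}, which is stable under
superposition of weights, so that no individual family has to be examined.

For translation-invariant kernels there is also a short Fourier computation,
used in Ref.~\cite{BGR26} for radial weights that need not be monotone. It
identifies $\Lw$ as convolution with the self-convolution of $k$. For singular
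$k$ this object is a distribution. To reach \eqref{eq:L}, one must still show
that the integrals converge and that no further term is supported at the origin;
Remark~\ref{rem:hilbert} exhibits such a term. For the purely fractional weight,
the operator identity in Corollary~\ref{cor:fractional} is also known from
Refs.~\cite{SS15,Silhavy20}, and Ref.~\cite{DSV26} determines the kernel in the
presence of a constant coefficient matrix. These methods rely on translation
invariance and do not give Theorem~\ref{thm:main}.

\appendix

\section{Proof of Lemma \ref{lem:R}}\label{sec:appendix}

Let $r=|z|$. If $r\ge1$, then $\int|R|\,dh\le2\int_{|h|>1}|k|\,dh\le2N$.

Let $r<1$. We have $\omega=\int_0^\infty\one(\omega>\lambda)\,d\lambda$, and by
\eqref{eq:K} each set $\{\omega>\lambda\}$ is, up to an endpoint, an interval
$(0,a)$ with $0\le a<\infty$. Both $R$ and $N$ are linear in $\omega$. By
Tonelli's theorem it therefore suffices to treat $\omega=\one_{(0,a)}$. If
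$a\le r$, then $R=0$. Suppose that $a>r$, and let
\[
S=\{|h|\le2r\}\cup\{a-r\le|h|\le a+r\}.
\]
This set lies in $\{|h|\le2a\}$ and has volume at most $Cra^{n-1}$. Since
$|R|\le2$, its contribution to \eqref{eq:R} is at most
\[
Cr\,(1\wedge a^2)\,a^{n-1}\le Cr\,(1\wedge a)\,a^n\le CrN.
\]
Outside $S$, either $|h|>a+r$ and $R=0$, or $2r<|h|<a-r$ and
\[
|R(h,z)|=\Big|\frac{h-z}{|h-z|}-\frac{h}{|h|}\Big|\le\frac{2r}{|h|}.
\]
Since $(1\wedge|h|^2)/|h|\le1\wedge|h|$, this region contributes at most $2rN$.
\qed

\end{document}
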